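\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LG}{\mathsf{RLG}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Generalized Baumslag--Solitar groups]{Straightening isomorphisms of\\ generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

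\begin{abstract}
Clay and Forester determined which generalized Baumslag--Solitar groups have
only finitely many reduced labeled graphs, and solved the isomorphism problem
for labeled graphs of first Betti number at most one. We give short,
self-contained proofs of both theorems, in which we never need to connect two
given graphs by moves. The first theorem comes from a direct bound on the
labels. For the second, we show that any isomorphism can be replaced by one of
a very simple form. In Betti number at most one, the existence of such an
isomorphism is a question about linear inequalities in integers.
\end{abstract}

\maketitle

\section{Introduction}

A finite connected graph with a non-zero integer written at each end of each
edge is called a \emph{labeled graph}. It describes a graph of infinite cyclic
groups, and the fundamental groups obtained in this way are the
\emph{generalized Baumslag--Solitar groups}, or \emph{GBS groups}. Different
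labeled graphs may define the same group, even when they are \emph{reduced},
meaning that the labels $\pm1$ occur only on loops. The \emph{isomorphism
problem} asks for an algorithm that recognizes when this happens.

Forester \cite{F06} solved this problem for groups with no integral modulus
other than $\pm1$. These include the groups defined by trees. Clay and
Forester \cite{CF08} went beyond this class with the two theorems stated
below. Further cases are due to Dudkin \cite{Du}, Wang \cite{Wa}, and Ascari,
Casals-Ruiz and Kazachkov \cite{ACK1,ACK2}. The general problem appears to be
still open; see Ascari--Caraceni \cite{AC}.

The first theorem of \cite{CF08} concerns the set $\LG(G)$ of reduced labeled
graphs that define a group $G$. Mobile edges are recalled in
Definition~\ref{def:mobile}; they can be detected algorithmically
(Remark~\ref{rm:mobile}).

\begin{theorem}[Clay--Forester]\label{th:finite}
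Suppose that a reduced labeled graph $\Gamma$ defines a group $G$ which is not
of the form $BS(1,n)$. The set $\LG(G)$ is infinite exactly when some edge of
$\Gamma$ is mobile.
\end{theorem}

The original proof joins any two members of $\LG(G)$ by slide moves, and then
reorders the slides by means of a long list of relations. We observe instead
that each label of each graph in $\LG(G)$ divides the index of an edge group of
$\Gamma$ in a conjugate of a vertex group of $\Gamma$. Without mobile edges
there are only finitely many such indices.

Our main purpose is to reprove the second theorem.

\begin{theorem}[Clay--Forester]\label{th:iso}
Given labeled graphs $\Gamma$ and $\Gamma'$, where $\Gamma$ has first Betti
number at most one, it is decidable whether they define isomorphic groups.
\end{theorem}

The argument in \cite{CF08} rests on the slide relations, on the algorithm of
\cite{F06}, and on the theorem of \cite{CF09} that reduced trees are connected
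by three kinds of moves. It then builds separate normal forms for ascending and
non-ascending groups. The more recent methods of \cite{ACK1,ACK2} also start
from a theorem on connectivity by moves.

The proof given here uses none of this, and does not depend on
Theorem~\ref{th:finite}. Write $G=K\rtimes D$, where $K$ is the group of the
universal cover of $\Gamma$ and $D$ is the deck group. Each elliptic element is
conjugate in $K$ to \emph{exactly one} power of a standard generator of $K$
(Lemma~\ref{lm:unique}). Hence, from the formula for any isomorphism, one may
simply erase the conjugators lying in $K$, and the result is again an
isomorphism (Proposition~\ref{prop:straight}). When $D$ is cyclic, such an
isomorphism is described by finitely many integers, and the conditions on them
become linear after factoring into primes.

The results we quote are basic Bass--Serre theory \cite{Se}, Dickson's lemma,
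and the decidability of linear inequalities over $\Z$. The description of
conjugacy by paths (Corollary~\ref{co:conj}) and the use of exponent vectors
are well known; see Beeker \cite{Be}, Wei\ss{} \cite{We}, and
\cite{F06,ACK2}. Integer programming also appears in \cite{Wa}. Other borrowed
ideas are credited where they occur, with proofs. We have not found
Proposition~\ref{prop:straight} in the literature.

\section{Preliminaries}

\subsection{Generalized Baumslag--Solitar groups}

An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$,
and its label $\lambda(e)$ is attached to the end $o(e)$. In $\LG(G)$, labeled
graphs are taken up to isomorphism and the sign changes that come from
inverting generators of vertex and edge groups.

Let $\tG$ be the universal cover of a labeled graph $\Gamma$, with the lifted
labels. Its deck group $D$ is free, of rank the first Betti number
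$b(\Gamma)$. Put
\begin{equation}\label{eq:K}
K=\bigl\langle\, a_u,\ u\in V(\tG)\ \bigm|\
a_{o(e)}^{\lambda(e)}=a_{t(e)}^{\lambda(\bar e)},\ e\in E(\tG)\,\bigr\rangle .
\end{equation}
The group defined by $\Gamma$ is
\begin{equation}\label{eq:G}
G=K\rtimes D,\qquad d\,a_u\,d^{-1}=a_{du}.
\end{equation}
To recover the usual presentation, lift a maximal tree of $\Gamma$ to $\tG$,
and use \eqref{eq:G} to eliminate the generators $a_u$ outside this lift. What
remains is one generator $a_v$ for each $v\in V(\Gamma)$, a basis of $D$
serving as the stable letters, and one relation for each geometric edge. We
fix such a lift. For $e\in E(\Gamma)$ we write $x_e=a_{o(e)}^{\lambda(e)}$,
which is conjugate to $x_{\bar e}$. Objects associated with a second labeled
graph $\Gamma'$ are marked with primes.

The group $G$ acts on its Bass--Serre tree $T$. The vertex and edge stabilizers
are the conjugates of the infinite cyclic groups $\gen{a_v}$ and $\gen{x_e}$,
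and a vertex over $v$ has valence $\sum_{o(e)=v}\abs{\lambda(e)}$. An element is
\emph{elliptic} if it fixes a vertex. Since $G=KD$ and $D$ permutes the $a_u$,
every elliptic element is conjugate \emph{in $K$} to a power of some $a_u$. In
particular, $K$ is the subgroup generated by the elliptic elements.

An edge with distinct endpoints and a label $\pm1$ can be collapsed by
eliminating a generator. Thus $\Gamma$ can be made reduced algorithmically,
without changing $G$ or $b(\Gamma)$. If $\Gamma$ is reduced then $T$ has no
vertex of valence one, and so no proper invariant subtree. (A vertex farthest
from such a subtree would have valence one.)

The valence formula shows that, for reduced $\Gamma$, the tree $T$ is a point
or a line only in three cases: $\Gamma$ is a point, a loop with labels
$\pm1,\pm1$, or a segment with labels $\pm2,\pm2$. We call these graphs
\emph{elementary}. The point defines $\Z$, the loop with equal labels defines
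$\Z^2$, and the others define the Klein bottle group. The next lemma is due to
Forester \cite[Lemmas 2.5 and 2.6]{F03}; see also Levitt \cite[Section 2]{L07}.

\begin{lemma}\label{lm:elliptic}
If $\Gamma$ is reduced and non-elementary then $G$ is not virtually abelian. If
$\Gamma'$ is another such graph, then every isomorphism $G\to G'$ carries the
elliptic elements onto the elliptic elements. Hence it carries $K$ onto $K'$,
and $b(\Gamma)=b(\Gamma')$.
\end{lemma}

\begin{proof}
The tree $T$ has no invariant point or line, and $G$, being finitely generated,
contains hyperbolic elements. An abelian normal subgroup of finite index would
contain one. That element would commute with its conjugates, making its axis
invariant. So $G$ is not virtually abelian.

Since $T$ is locally finite, any two vertex stabilizers are commensurable. So
if $y$ is elliptic then $\gen y$ is commensurable with all its conjugates. If
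$y$ is hyperbolic this fails, since its axis is not invariant. Thus ellipticity
is an algebraic property. Finally, $b(\Gamma)$ is the rank of $G/K$.
\end{proof}

\subsection{Conjugacy of elliptic elements}

\begin{definition}
For an edge path $\rho=(e_1,\dots,e_k)$ in $\Gamma$ or $\tG$, let
$q(\rho)=\prod_i\lambda(\bar e_i)/\lambda(e_i)$. A non-zero rational number $m$
\emph{passes along} $\rho$ if all the numbers
\[
c_i=m\,q(e_1,\dots,e_{i-1})/\lambda(e_i),\qquad 1\le i\le k,
\]
are integers. We then say that $\rho$ \emph{carries} $m$ to $m\,q(\rho)$.
\end{definition}

A trivial path carries every number to itself. For $k\ge1$, the path $\rho$
carries $m$ to $n$ if and only if there are integers $c_i$ with
\begin{equation}\label{eq:carry}
m=c_1\lambda(e_1),\qquad
c_i\lambda(\bar e_i)=c_{i+1}\lambda(e_{i+1})\quad(1\le i<k),\qquad
c_k\lambda(\bar e_k)=n .
\end{equation}

\begin{lemma}\label{lm:unique}
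For $u,w\in V(\tG)$ and non-zero integers $m,n$, the following are equivalent:
\begin{enumerate}
\item the reduced path from $u$ to $w$ carries $m$ to $n$;
\item some path from $u$ to $w$ carries $m$ to $n$;
\item $a_u^m=a_w^n$;
\item $a_u^m$ and $a_w^n$ are conjugate in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:carry}, each statement implies the next. Assume
(d) and abelianize the presentation \eqref{eq:K}. In the free abelian group on
$V(\tG)$ we obtain an identity
\[
m\,u-n\,w=\sum_{e\in F}c_e\bigl(\lambda(e)\,o(e)-\lambda(\bar e)\,t(e)\bigr),
\]
where $F$ is a finite set of edges, no two of them reverse to each other, and
the $c_e$ are non-zero integers. If $F$ is empty then $u=w$ and $m=n$.
Otherwise $F$ spans a finite forest. Each leaf of this forest has a non-zero
coefficient on the right, and so is $u$ or $w$. The forest is therefore the arc
from $u$ to $w$. Orient its edges along the arc, changing the signs of the
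$c_e$ as needed. Comparing coefficients now gives \eqref{eq:carry}.
\end{proof}

\begin{corollary}\label{co:conj}
Let $v,w\in V(\Gamma)$ and let $m,n$ be non-zero integers. Then $a_v^m$ and
$a_w^n$ are conjugate in $G$ if and only if some path in $\Gamma$ from $v$ to
$w$ carries $m$ to $n$.
\end{corollary}

\begin{proof}
Let $\tilde v,\tilde w$ be the chosen lifts. Conjugacy in $G$ means that
$a_{\tilde v}^m$ is conjugate in $K$ to $a_{d\tilde w}^n$ for some $d\in D$.
The paths from $\tilde v$ to the vertices $d\tilde w$ are the lifts of the paths
from $v$ to $w$, so Lemma~\ref{lm:unique} applies.
\end{proof}

\subsection{Exponent vectors}\label{ssc:exp}

Let $P$ be a finite set of primes containing every prime factor of a label, and
let $\Q_P\subset\Q^\times$ be the group generated by $-1$ and $P$. It contains
all the numbers $q(\rho)$. An integer in $\Q_P$ will be called a
\emph{$P$--integer}. We record $m=(-1)^{\mu_0}\prod_{p\in P}p^{\mu_p}$ by its
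\emph{exponent vector} $\mu$, in which $\mu_0\in\Z$ matters only modulo $2$. Two
classical facts will be used.

The first is Dickson's lemma \cite{Di}: an infinite subset of $\Z_{\ge0}^P$
contains two distinct vectors that are comparable in the coordinatewise order.
Equivalently, an infinite set of $P$--integers contains $n$ and $rn$ for some
integers $n,r$ with $\abs r>1$.

For the second, call a condition on finitely many integer unknowns
\emph{linear} if it is built from linear equations and inequalities with
integer coefficients, using ``and'', ``or'' and ``there exists''. \emph{It is
decidable whether a linear condition has a solution.} This is a special case of
Presburger's theorem \cite{Pr}, and amounts to solving finitely many integer
programs \cite{Sc}.

Multiplication in $\Q_P$ corresponds to addition of exponent vectors. Equality
in $\Q_P$ is a linear condition, with one ``there exists'' for the parity of
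$\mu_0$. Being a $P$--integer, or passing along a fixed path, is expressed by
finitely many inequalities of the form $\mu_p\ge\text{constant}$.

\section{Labeled graph spaces}

\subsection{Mobile edges}

\begin{definition}\label{def:mobile}
An edge $e$ of $\Gamma$ is \emph{mobile} if there are $f,g\in\{e,\bar e\}$, an
integer $r$ with $\abs r>1$, and a path $\rho$ from $o(f)$ to $o(g)$, such that
$\rho$ carries $\lambda(f)$ to $r\lambda(g)$ and uses neither $e$ nor $\bar e$.
\end{definition}

This restates \cite[Definition 3.12]{CF08}. In the language used there, $\rho$
is a strict $f$--integer cycle when $g=f$, and $(\rho,\bar f)$ is a strict
monotone cycle when $g=\bar f$.

Let $C(e)$ be the set of pairs $(v,n)\in V(\Gamma)\times\Z$ for which $a_v^n$
is conjugate to $x_e$. The following lemma is a version of
\cite[Proposition 3.10 and Lemma 3.14]{CF08}.

\begin{lemma}\label{lm:mobile}
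The following are equivalent:
\begin{enumerate}
\item $e$ is mobile;
\item $x_e$ is conjugate to $x_e^r$ for some integer $r$ with $\abs r>1$;
\item $C(e)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{co:conj}, statement (b) says that there is a path as in
Definition~\ref{def:mobile}, except that it is allowed to use $e$ and $\bar e$.
So (a) implies (b). Conversely, take a shortest such path $\rho$, over all
choices of $f,g,r$. Suppose that $\rho=\rho_1h\rho_2$ with
$h\in\{e,\bar e\}$. For some integer $c$, the path $\rho_1$ carries
$\lambda(f)$ to $c\lambda(h)$, and $\rho_2$ carries $c\lambda(\bar h)$ to
$r\lambda(g)$. If $\abs c>1$ then $\rho_1$ contradicts minimality. If $c=\pm1$
then $\rho_2$ does, since it carries $\lambda(\bar h)$ to $cr\lambda(g)$. So
(b) implies (a).

If (b) holds then $C(e)$ contains $(o(e),r^j\lambda(e))$ for all $j\ge0$.
Conversely, the integers occurring in $C(e)$ are $P$--integers, by
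Corollary~\ref{co:conj}. If $C(e)$ is infinite then Dickson's lemma gives
$(v,n),(v,rn)\in C(e)$ with $\abs r>1$, and $a_v^{rn}$ is conjugate to both
$x_e$ and $x_e^r$.
\end{proof}

\begin{remark}\label{rm:mobile}
To decide whether $e$ is mobile, list $C(e)$ by carrying $\lambda(e)$ along
paths of increasing length. Either no new pair appears at some length, and then
$C(e)$ is finite, or we eventually meet two pairs $(v,n)$, $(v,rn)$ with
$\abs r>1$.
\end{remark}

\subsection{Finiteness of $\LG(G)$}

Suppose that a path from $o(f)$ to $v$ avoids $f,\bar f$ and carries
$\lambda(f)$ to $n$. To \emph{slide} $f$ along this path is to move its origin
to $v$ and change $\lambda(f)$ to $n$. This does not change the group. Indeed,
$G$ splits over the edge $f$ as an amalgam or HNN extension, and the slide
alters one inclusion of the edge group by an inner automorphism.

\begin{proof}[Proof of Theorem~\ref{th:finite}]
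If $\Gamma$ is elementary then it has no mobile edge, and $\LG(G)$ consists of
elementary graphs by Lemma~\ref{lm:elliptic}, so it is finite. We may therefore
assume that all graphs in $\LG(G)$ are non-elementary.

Suppose first that $e$ is mobile, with $f,g,r,\rho$ as in
Definition~\ref{def:mobile}. In this direction we follow \cite{CF08}. If $g=f$,
then sliding $f$ along $\rho$ multiplies $\lambda(f)$ by $r$ and changes nothing
else. Repeating this gives reduced graphs with unbounded labels.

If $g=\bar f$, the slide gives a reduced graph in which $e$ is a loop, at $v$
say, with labels $k$ and $rk$. It suffices to find a graph in $\LG(G)$ having a
loop with labels $1,r$ and at least one other edge, for then another edge meets
the loop and can slide around it indefinitely. If $k=\pm1$ we have such a graph
already, up to signs, because $G\not\cong BS(1,r)$. If $\abs k>1$, let $s$ be
the stable letter of the loop and adjoin the generator $c=s^{-1}a_v^ks$. The
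relations
\[
sa_v^ks^{-1}=a_v^{rk},\quad scs^{-1}=a_v^k
\qquad\text{are equivalent to}\qquad
a_v^k=c^r,\quad scs^{-1}=c^r .
\]
So the loop can be replaced by an edge with labels $k,r$, leading to a new
vertex that bears a loop with labels $1,r$. This graph is reduced, as required.

Now suppose that $\Gamma$ has no mobile edge. By Lemma~\ref{lm:mobile} there is
an $N$ such that $\abs n\le N$ for all edges $e$ and all $(v,n)\in C(e)$. Let
$\Gamma'\in\LG(G)$ and identify $G'$ with $G$. We shall bound the labels and the
size of $\Gamma'$.

The trees $T$ and $T'$ have the same elliptic elements. So there is an
equivariant map $T\to T'$ sending vertices to vertices and edges to geodesics.
(This is the standard way of comparing such trees; see Guirardel--Levitt
\cite{GL}.) Its image is an invariant subtree, hence all of $T'$. Any edge
$\eta'$ of $T'$ thus lies in the image of an edge $\eta$ of $T$, and
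\begin{equation}\label{eq:sandwich}
G_\eta\ \subseteq\ G_{\eta'}\ \subseteq\ G_{o(\eta')}\ \subseteq\ G_z
\end{equation}
for some vertex $z$ of $T$. After a conjugation, $G_z=\gen{a_v}$ and
$G_\eta=\gen{a_v^n}$ with $(v,n)\in C(e)$, where $\eta$ lies over $e$. Hence
$[G_{o(\eta')}:G_{\eta'}]\le N$. That is, all labels of $\Gamma'$ have absolute
value at most $N$.

By \eqref{eq:sandwich}, each generator $a'_w$ has a power conjugate to some
$x_e$. By Lemma~\ref{lm:mobile}, then, $a'_w$ is not conjugate to $(a'_w)^r$
with $\abs r>1$. So an edge of $\Gamma'$ with one label $\pm1$, which is
necessarily a loop, has both labels $\pm1$. It follows that a path along which
$1$ passes never leaves its initial vertex. By Corollary~\ref{co:conj}, $a'_w$
is not conjugate to a power of $a'_{w_1}$ for any $w_1\ne w$.

On the other hand, each $a'_w$ is conjugate to a power of some $a_v$, and each
$a_v$ to a power of some $a'_{w_1}$. These choices define maps
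$V(\Gamma')\to V(\Gamma)\to V(\Gamma')$, whose composition must be the identity.
So $\Gamma'$ has at most as many vertices as $\Gamma$. Since
$b(\Gamma')=b(\Gamma)$, the same is true of edges. Only finitely many labeled
graphs satisfy these bounds.
\end{proof}

\section{Betti number at most one}

\subsection{Straightening isomorphisms}

In this subsection the Betti number is arbitrary. Let
\[
X=\{\,a_u^m : u\in V(\tG),\ m\in\Z-\{0\}\,\}\subset K .
\]
This set is closed under non-zero powers and under conjugation by $D$. By
Lemma~\ref{lm:unique}, each non-trivial elliptic element is conjugate in $K$ to
exactly one element of $X$.

\begin{proposition}\label{prop:straight}
Let $\Gamma,\Gamma'$ be reduced and non-elementary. If $G\cong G'$, then there
is an isomorphism $\psi\colon G\to G'$ with $\psi(X)=X'$ and $\psi(D)=D'$.
\end{proposition}

\begin{proof}
Let $\varphi\colon G\to G'$ be any isomorphism. By Lemma~\ref{lm:elliptic} it
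induces an isomorphism $\theta\colon D\to D'$, with
$\varphi(d)\in K'\theta(d)$. It also induces a bijection from the
$K$--conjugacy classes of non-trivial elliptic elements of $G$ to the
$K'$--conjugacy classes of those of $G'$. In terms of representatives this is a
bijection $\Phi\colon X\to X'$, where $\Phi(x)$ is the unique element of $X'$
conjugate to $\varphi(x)$ in $K'$.

For $x\in X$, $m\ne0$ and $d\in D$ we have
\[
\Phi(x^m)=\Phi(x)^m,\qquad
\Phi(dxd^{-1})=\theta(d)\,\Phi(x)\,\theta(d)^{-1}.
\]
Indeed, the two right hand sides lie in $X'$, and are conjugate in $K'$ to
$\varphi(x^m)$ and $\varphi(dxd^{-1})$ respectively. The first identity shows
that $a_u\mapsto\Phi(a_u)$ respects the relations \eqref{eq:K}. The second
shows that, together with $\theta$, it respects \eqref{eq:G}. Hence there is a
homomorphism $\psi\colon G\to G'$ extending $\Phi$ and $\theta$. The same
construction applied to $\varphi^{-1}$ gives a homomorphism extending
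$\Phi^{-1}$ and $\theta^{-1}$. It is inverse to $\psi$, since $X\cup D$
generates $G$ and $X'\cup D'$ generates $G'$.
\end{proof}

\begin{example}
The groups
$G_n=\gen{\tau,a,y,z\mid \tau a\tau^{-1}=a^2,\ y^2=a^2,\ z^n=a^2}$, for $n=2$
and $n=4$, are those of \cite[Figure 3]{CF08}. In $G_2$, the square of any
element of $X$ is a power of some $\tau^ia\tau^{-i}$, and so is the fourth power
of an element of $X$. In $G_4$ this fails for $z^2$, by Lemma~\ref{lm:unique},
because $2$ does not pass along the only edge leaving the vertex of $z$. Hence
$G_2\not\cong G_4$.
\end{example}

\subsection{Equations between elements of $X$}

From now on $b(\Gamma)\le1$. Write $D=\{\tau^i:i\in I\}$, where $I=\Z$ if
$b(\Gamma)=1$, while $I=\{0\}$ and $\tau=1$ if $b(\Gamma)=0$. The elements of
$X$ are
\[
[v,i,m]=\tau^ia_v^m\tau^{-i},\qquad v\in V(\Gamma),\ i\in I,\ m\ne0 .
\]
For a path $\rho$ in $\Gamma$ from $v$ to $w$, define $\omega(\rho)\in I$ by
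requiring that the lift of $\rho$ starting at the chosen lift $\tilde v$ end at
$\tau^{\omega(\rho)}\tilde w$. This is the signed number of times that $\rho$
crosses the edge outside the maximal tree. The group $G$ is generated by $\tau$
(omitted if $b(\Gamma)=0$) and the $a_v$, with defining relations
\begin{equation}\label{eq:pres}
[o(e),0,\lambda(e)]=[t(e),\omega(e),\lambda(\bar e)],\qquad e\in E(\Gamma).
\end{equation}

\begin{lemma}\label{lm:linear}
Fix $v,w\in V(\Gamma)$. For $i,j\in I$ and $P$--integers $m,n$, the equation
$[v,i,m]=[w,j,n]$ is equivalent to a linear condition on $i$, $j$ and the
exponent vectors of $m,n$. This condition can be computed from $\Gamma$ and $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:unique}, the equation holds if and only if some path $\rho$
from $v$ to $w$, with $\omega(\rho)=j-i$, carries $m$ to $n$. Moreover, $\rho$
may be taken to be reduced.

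The graph $\Gamma$ is a tree, or a circuit with trees attached. A reduced path
cannot change direction on the circuit, and cannot return to the circuit after
leaving it. It therefore has the form $\alpha\gamma^s\beta$ with $s\ge0$, where
$\alpha$ and $\beta$ are embedded paths, possibly trivial, and $\gamma$ is
trivial or runs once around the circuit. There are finitely many such triples
$(\alpha,\gamma,\beta)$ leading from $v$ to $w$. We take the disjunction over
all of them.

For a fixed triple, put $m_k=m\,q(\alpha)\,q(\gamma)^k$. The exponent vector of
$m_k$ is an affine function of $k$ and the exponent vector of $m$. We must
express that, for some $s\ge0$,
\begin{enumerate}
\item $j-i=\omega(\alpha)+s\,\omega(\gamma)+\omega(\beta)$ and
$n=m_s\,q(\beta)$;
\item $m$ passes along $\alpha$, and $m_s$ passes along $\beta$;
\item $m_k$ passes along $\gamma$ for all $k$ with $0\le k\le s-1$.
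\end{enumerate}
Conditions (a) and (b) are linear, by Section~\ref{ssc:exp}. Condition (c)
consists of constant lower bounds on finitely many affine functions of $k$, and
such bounds hold on an interval as soon as they hold at its ends. So (c) says
that either $s=0$, or both $m_0$ and $m_{s-1}$ pass along $\gamma$. This is
linear too.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Make both graphs reduced. If exactly one is elementary then $G\not\cong G'$, by
Lemma~\ref{lm:elliptic}. If both are, we read off the groups and compare them.
If neither is, and $b(\Gamma)\ne b(\Gamma')$, then again $G\not\cong G'$. So
assume that both are non-elementary and that $b(\Gamma)=b(\Gamma')\le1$. Let $P$
be the set of primes dividing a label of $\Gamma$ or $\Gamma'$.

By Proposition~\ref{prop:straight}, $G\cong G'$ if and only if there are
mutually inverse homomorphisms $\psi\colon G\to G'$ and $\psi'\colon G'\to G$ of
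the form
\begin{align*}
\psi(\tau)&=(\tau')^{\varepsilon}, & \psi(a_v)&=[\sigma(v),i_v,m_v]',\\
\psi'(\tau')&=\tau^{\varepsilon}, & \psi'(a'_w)&=[\sigma'(w),j_w,n_w].
\end{align*}
Here $\varepsilon=\pm1$, and $\sigma\colon V(\Gamma)\to V(\Gamma')$ and
$\sigma'\colon V(\Gamma')\to V(\Gamma)$ are maps. There are finitely many
choices of $\varepsilon,\sigma,\sigma'$, and we examine each in turn. The
remaining unknowns are $i_v,j_w\in I$ and the non-zero integers $m_v,n_w$.

By \eqref{eq:pres}, the formula for $\psi$ defines a homomorphism if and only if
\begin{equation}\label{eq:hom}
[\sigma(o(e)),\ i_{o(e)},\ \lambda(e)\,m_{o(e)}]'
=[\sigma(t(e)),\ \varepsilon\,\omega(e)+i_{t(e)},\ \lambda(\bar e)\,m_{t(e)}]'
\end{equation}
for all $e\in E(\Gamma)$. When $\psi$ and $\psi'$ are both homomorphisms,
$\psi'\psi$ is the identity if and only if
\begin{equation}\label{eq:inv}
[v,0,1]=[\sigma'(\sigma(v)),\ \varepsilon\, i_v+j_{\sigma(v)},\ m_v\,n_{\sigma(v)}]
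\end{equation}
for all $v\in V(\Gamma)$. So we must decide whether there is a solution to the
finite system formed by \eqref{eq:hom}, \eqref{eq:inv}, and their counterparts
with the two graphs exchanged.

In any solution, \eqref{eq:inv} and Lemma~\ref{lm:unique} give
$m_vn_{\sigma(v)}=q(\rho)$ for some path $\rho$. Hence each $m_v$ is a
$P$--integer, and by symmetry so is each $n_w$. We may therefore replace these
unknowns by their exponent vectors. The second entry of every bracket, and the
exponent vector of the third, are then affine functions of the unknowns. By
Lemma~\ref{lm:linear} the whole system is a computable linear condition, and so
we can decide whether it has a solution.
\end{proof}

\begin{remark}
When $G\cong G'$ in the non-elementary case, a solution of the system gives an
explicit isomorphism together with its inverse. The hypothesis on the Betti
number leaves only finitely many possibilities for $\psi|_D$, and it confines
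the reduced paths to finitely many families $\alpha\gamma^s\beta$. Both
properties are lost when $b(\Gamma)\ge2$, although
Proposition~\ref{prop:straight} still holds.
\end{remark}

\end{document}
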